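\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}

\begin{document}

\title{Real sutured Floer homology and matroid parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30; 57R58; 05B35}
\keywords{Real sutured manifold; Floer homology; Matroid parity}

\begin{abstract}
Real sutured Floer homology, denoted by $RSFH$, is an invariant of
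balanced sutured manifolds with an involution. Unlike sutured Floer
homology, it can vanish on a taut manifold, and Binns, Guth, and Xiao
asked for a topological characterization of its vanishing. We give one
for irreducible manifolds that are cut into two halves, exchanged by the
involution, by disks that meet the sutures in four points. The halves are
otherwise arbitrary. The obstruction lies in their $\ell^2$-homology and
has the form of Tutte's obstruction to a perfect matching.

For every graph we obtain a real sutured manifold whose $RSFH$ counts the
perfect matchings of the graph. We also prove a vanishing criterion and a
non-vanishing criterion that do not require such a splitting. The
question for general real sutured manifolds is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The sutured Floer homology $SFH$ of an irreducible balanced sutured
manifold is non-zero if and only if the manifold is taut \cite{J1,J2}.
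Building on work of Guth and Manolescu \cite{GM}, Binns, Guth, and Xiao
\cite{BGX} defined an analogous invariant $RSFH(Y,\gamma,\tau)$ for
sutured manifolds with an orientation-preserving involution $\tau$ that
exchanges $R_+(\gamma)$ and $R_-(\gamma)$. They proved that it vanishes
when $R(\gamma)$ is compressible or not norm minimizing in the equivariant
sense, and that the converse is false. They then asked whether the real
sutured manifolds with $RSFH=0$ admit a topological characterization
\cite[Section 1]{BGX}.

We answer this question for the class of manifolds defined below. Our
answer is complete on this class, but it does not cover all real sutured
manifolds. All Floer homology groups have coefficients in $\F=\Z/2$.

\begin{defn}\label{defn:split}
A \emph{square} in a sutured manifold $(Y,\gamma)$ is a properly embedded
disk whose boundary meets the sutures transversely in four points. A
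\emph{square splitting} of a balanced real sutured manifold
$(Y,\gamma,\tau)$ is a decomposition $Y=M\cup\tau M$ into compact
codimension zero submanifolds such that $M\cap\tau M$ is a disjoint union
of squares. We write $\cS$ for the set of these squares.

For $A\subset\cS$, let $(M,\gamma_A)$ be the sutured manifold with
$$R_-(\gamma_A)=(R_-(\gamma)\cap M)\cup\bigcup_{D\in A}D,\qquad
R_+(\gamma_A)=(R_+(\gamma)\cap M)\cup\bigcup_{D\notin A}D.$$
\end{defn}

The involution permutes $\cS$, and the invariant subsets of $\cS$
correspond to the equivariant sutured decompositions of $Y$ along the
squares. The manifold $M$ may be disconnected, and its components may be
arbitrary compact oriented $3$-manifolds with non-empty boundary.

\begin{thm}\label{thm:sum}
For every square splitting of a balanced real sutured manifold,
$$RSFH(Y,\gamma,\tau)\cong
\bigoplus_{A\subset\cS,\ \tau A=A}SFH(M,\gamma_A).$$
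Here a summand is zero if some component of $(M,\gamma_A)$ is not
balanced.
\end{thm}

Our main result identifies a single obstruction that accounts for the
simultaneous vanishing of these summands. Suppose that $Y$ is connected
and irreducible, and let $\K$ be the Linnell skew field of $\pi_1(Y)$, see
Section \ref{sec:prelim}. Set
$$R_0=R_-(\gamma)\cap M,\qquad V=H_1(M,R_0;\K).$$
Each square $D$ contains an arc $a_D$ joining its two sides that lie in
$R_-(\gamma)$. This arc defines a vector $v_D\in V$, up to a non-zero
scalar.

\begin{defn}\label{defn:tutte}
A \emph{Tutte system} consists of a subspace $C\subset V$ and subspaces
$V_0,\dots,V_r$ of $V$ containing $C$, where $r\ge0$, such that
\begin{enumerate}
\item for every $D\in\cS$, some $V_i$ contains both $v_D$ and
$v_{\tau D}$, and $v_D\in V_0$ if $\tau D=D$;
\item $\dim(V_i/C)$ is odd for $1\le i\le r$;
\item $2\dim C+\sum_{i=0}^r\dim(V_i/C)<\dim V+r$.
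\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $(Y,\gamma,\tau)$ be a connected irreducible balanced real sutured
manifold with a square splitting. The following are equivalent.
\begin{enumerate}
\item $RSFH(Y,\gamma,\tau)=0$.
\item There is no invariant $A\subset\cS$ for which every component of
$(M,\gamma_A)$ is balanced and taut.
\item Either $H_2(M,R_0;\K)\ne0$, or there is a Tutte system.
\end{enumerate}
\end{thm}

If $V/C$ is the direct sum of the spaces $V_i/C$, then the inequality in
Definition \ref{defn:tutte} reads $\dim C<r$. This is the shape of Tutte's
condition \cite{T}: a graph has no perfect matching exactly when deleting
some set $X$ of vertices leaves more than $|X|$ odd components. In Example
\ref{ex:graph} we associate to every graph a real sutured manifold for
which $\dim RSFH$ is the number of perfect matchings. Hence any answer to
the question of Binns, Guth, and Xiao has to include a characterization of
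the graphs without a perfect matching.

When the halves are unions of balls, there is a criterion whose statement
does not refer to the splitting. Let $H$ be the quotient of
$H_1(Y;\Z)/\operatorname{im}(1+\tau_*)$ by its torsion subgroup, and let
$\LL$ be the field of fractions of $\F[H]$.

\begin{thm}\label{thm:balls}
Let $(Y,\gamma,\tau)$ be a connected balanced real sutured manifold. If
$H_*(Y,R_-(\gamma);\LL)=0$, then $RSFH(Y,\gamma,\tau)\ne0$. The converse
holds if $Y$ has a square splitting in which every component of $M$ is a
ball.
\end{thm}

We also prove a geometric form of the Tutte obstruction, valid without a
square splitting, in Proposition \ref{prop:surface}.

The closest earlier results are the decomposition formulas of \cite{BGX}.
Their surface decomposition formula, a real version of Juh\'asz's
\cite[Theorem 1.3]{J2}, exhibits the invariant of a taut real
decomposition as a direct summand. Their arc decomposition formula splits
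$RSFH$ along arcs of fixed points. They use these to express $RSFH$ through
ordinary sutured Floer homology in special cases, recovering a result of
Lipshitz and Ozsv\'ath \cite[Proposition 9.12]{LO}. Theorem \ref{thm:sum}
is a formula of the same kind. Its proof uses Juh\'asz's method of sorting
generators by their points in a polygon of the Heegaard surface, and the
Murasugi sum of Heegaard surfaces \cite{Go}. The main new point is that
vanishing then becomes a matroid parity problem over a skew field. We pass
to linear algebra by a theorem of Herrmann \cite{Her}, and then apply a
minimax theorem of Lov\'asz \cite{L1}.

\section{Preliminary definitions}\label{sec:prelim}

We use Gabai's terminology \cite{Ga}. All sutures are annular, and we often
shrink them to their core curves. A connected sutured manifold is
\emph{balanced} if its boundary is non-empty, every boundary component
carries a suture, and $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if it is
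irreducible and $R_+\cup R_-$ is incompressible and norm minimizing.

A diagram $(\Sigma,\al,\be)$ defines a sutured manifold by attaching
$2$-handles to $\Sigma\times[-1,1]$ along $\al\times\{-1\}$ and
$\be\times\{1\}$. A \emph{domain} is an integer combination of the regions
of $\Sigma\setminus(\bigcup\al\cup\bigcup\be)$ that do not meet
$\partial\Sigma$. It is \emph{periodic} if its boundary is a combination of
whole curves. The diagram is \emph{admissible} if every non-zero periodic
domain has coefficients of both signs.

\begin{thm}[{\cite[Proposition 9.18]{J1}, \cite[Theorem 1.4]{J2}}]
\label{thm:juhasz}
An irreducible balanced sutured manifold has non-zero $SFH$ if and only if
it is taut.
\end{thm}

\begin{defn}[\cite{BGX}]
A \emph{real sutured manifold} $(Y,\gamma,\tau)$ is a sutured manifold
without closed components, with an orientation-preserving involution that
exchanges $R_+(\gamma)$ and $R_-(\gamma)$. The fixed set is a properly
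embedded $1$-manifold, possibly empty. The real sutured manifold is
\emph{balanced} if every boundary component carries a suture. A
\emph{real diagram} is a diagram $(\Sigma,\al,\be)$ with an
orientation-reversing involution $\tau$ of $\Sigma$ such that
$\tau\al=\be$. It defines a real sutured manifold by extending
$(p,t)\mapsto(\tau p,-t)$ over the handles.
\end{defn}

We need the following facts from \cite{BGX}. The group
$RSFH(Y,\gamma,\tau)$ is the homology of a complex associated to any
admissible real diagram of $(Y,\gamma,\tau)$. The complex is generated by
the \emph{real generators}, that is, the points
$\x\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta$ with $\tau\x=\x$. In the
cylindrical formulation, the differential counts holomorphic curves in
$\Sigma\times[0,1]\times\mathbb{R}$ that are invariant under
$(p,s,t)\mapsto(\tau p,1-s,t)$ and are rigid, up to translation, among
invariant curves. Such a curve has a $\tau$-invariant domain.

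Let $Y$ be compact, connected, oriented, and irreducible, with non-empty
boundary. Then $G=\pi_1(Y)$ is locally indicable \cite{Ho}. By \cite{JL},
the division closure of $\mathbb{C}[G]$ in the algebra of operators
affiliated to the group von Neumann algebra is therefore a skew field. This
is the \emph{Linnell skew field} $\K$. If $N\subset Y$ is a compact
connected $\pi_1$-injective submanifold and $R\subset\partial N$ is a
compact subsurface, then $\dim_\K H_i(N,R;\K)$ is the $i$-th $\ell^2$-Betti
number of $(N,R)$.

\begin{thm}[\cite{Her}]\label{thm:herrmann}
Let $(N,\nu)$ be a connected irreducible balanced sutured manifold with
infinite fundamental group. Suppose that every component of $\nu$ and of
$R_\pm(\nu)$ is incompressible. Then $(N,\nu)$ is taut if and only if all
$\ell^2$-Betti numbers of $(N,R_-(\nu))$ vanish.
\end{thm}

Two-dimensional subspaces of a vector space will be called \emph{planes}.
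A set of planes is \emph{independent} if their sum is direct. The next
theorem is a statement about projective geometries, and the field need not
be commutative. See also \cite{HK} for its lattice-theoretic form.

\begin{thm}[\cite{L1}]\label{thm:lovasz}
Let $\mathcal{L}$ be a finite family of planes in a finite-dimensional
vector space over a skew field. The largest size of an independent
subfamily is the minimum of
$$\dim C+\sum_j\left\lfloor\tfrac12\dim(W_j/C)\right\rfloor$$
over all subspaces $C$ and all finite families of subspaces $W_j\supset C$
such that every member of $\mathcal{L}$ lies in some $W_j$.
\end{thm}

The minimum does not change if we add to $\mathcal{L}$ a subspace $L$ of
dimension at most one, because $W=C+L$ contributes zero.

\section{A real diagram adapted to a square splitting}\label{sec:diagram}

Fix a square splitting. Every component of $\partial M$ either contains a
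square or is a component of $\partial Y$, so it meets both $R_+(\gamma)$
and $R_-(\gamma)$. Consequently $R_\pm(\gamma_A)$ has no closed component
for any $A$.

Choose a diagram $(\Sigma_0,\al,\be)$ of $(M,\gamma_\emptyset)$, see
\cite[Proposition 2.13]{J1}. The numbers of $\alpha$- and $\beta$-curves
may differ. Every component of $\Sigma_0\setminus\bigcup\al$ and of
$\Sigma_0\setminus\bigcup\be$ meets $\partial\Sigma_0$.

We may assume that this diagram is admissible. Indeed, from both sides of
every $\alpha$-curve, push disjoint fingers to a collar of
$\partial\Sigma_0$. If a periodic domain contains an $\alpha$-curve with
coefficient $n$ in its boundary, then it has multiplicities $n$ and $-n$
inside the two fingertips. If it contains no $\alpha$-curve in its
boundary, then it is zero.

The arcs $a_D$ are properly embedded in $R_+(\gamma_\emptyset)$. After an
isotopy, we view them as disjoint arcs in $\Sigma_0\setminus\bigcup\be$.
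Attach an oriented band $h_D$ to $\Sigma_0$ at the two ends of $a_D$, and
let $\beta_D$ be the union of $a_D$ and the core of $h_D$. For
$A\subset\cS$, set
$$\cH_A=\Big(\Sigma_0\cup\bigcup_{D\in A}h_D,\ \al,\
\be\cup\{\beta_D:D\in A\}\Big).$$

\begin{lem}\label{lem:HA}
The diagram $\cH_A$ is admissible and defines $(M,\gamma_A)$. For $D\in A$,
the square $D$ corresponds to $Q_D\times\{-1\}$, where $Q_D$ is the middle
third of the band $h_D$.
\end{lem}

\begin{proof}
Adding $h_D$ and $\beta_D$ attaches a cancelling pair of a $1$-handle and a
$2$-handle near $D$. This does not change the manifold. On the boundary, it
cuts $R_+$ along $a_D$ and adds to $R_-$ the band $h_D\times\{-1\}$, which
joins the two ends of $a_D$. This is exactly the effect of moving $D$ from
$R_+$ to $R_-$.

In $h_D$, the regions on both sides of $\beta_D$ meet the boundary of the
surface. So $\beta_D$ does not occur in the boundary of a periodic domain.
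Every periodic domain of $\cH_A$ is therefore one of $(\Sigma_0,\al,\be)$.
\end{proof}

Let $\Sigma_1$ be the surface of $\cH_\cS$ and let $\be_1$ be its set of
$\beta$-curves. Denote by $\tau\Sigma_1$ a second copy of $\Sigma_1$ with
the opposite orientation. Then $(\tau\Sigma_1,\tau\be_1,\tau\al)$ is a
diagram of $\tau M$. A square $D$ is identified both with
$Q_D\subset\Sigma_1$ and with $\tau Q_{\tau D}\subset\tau\Sigma_1$. Let
$\Sigma$ be obtained by gluing $\Sigma_1$ to $\tau\Sigma_1$ using these
identifications.

The rest of $\Sigma_1$ is attached to $D$ along its two sides in
$R_-(\gamma)$, and the rest of $\tau\Sigma_1$ along its two sides in
$R_+(\gamma)$. So $\Sigma$ is a surface, obtained by plumbing the bands.
The orientations agree on $D$, since both correspond to the normal
direction pointing into $M$. Exchanging the two copies of $\Sigma_1$ gives
an orientation-reversing involution $\tau$ of $\Sigma$.

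\begin{lem}\label{lem:plumb}
The real diagram
$\cH=(\Sigma,\ \al\cup\tau\be_1,\ \tau\al\cup\be_1,\ \tau)$
is admissible and defines $(Y,\gamma,\tau)$. Each square $D\subset\Sigma$
contains exactly one intersection point $x_D$, and $\tau x_D=x_{\tau D}$.
All other intersection points, and the supports of all domains, lie in the
disjoint union $\Sigma_0\sqcup\tau\Sigma_0$.
\end{lem}

\begin{proof}
In the cube $D\times[-1,1]\subset\Sigma\times[-1,1]$, take a saddle-shaped
disk $D'$. Its boundary consists of the four vertical edges, the two bottom
edges at which the rest of $\Sigma_1$ is attached, and the two top edges at
which the rest of $\tau\Sigma_1$ is attached. Choose these disks
equivariantly. They miss all attaching circles, since $\beta_D$ runs over
the top of the cube in the direction of $\Sigma_1$, and
$\tau\beta_{\tau D}$ runs over the bottom in the direction of
$\tau\Sigma_1$.

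The disks $D'$ cut the manifold defined by $\cH$ into two parts exchanged
by the involution. Pushing each $D'$ down to the bottom face of its cube
identifies one part with the manifold $(M,\gamma_\cS)$ defined by
$\cH_\cS$, and takes $D'$ to $D$. By symmetry, the other part is identified
with $\tau M$. By the definition of $\Sigma$, the two parts are glued as
they are in $Y$. Hence $\cH$ defines $(Y,\gamma,\tau)$.

The only curves that enter the two bands plumbed along $D$ are $\beta_D$
and $\tau\beta_{\tau D}$. They cross once there, at a point $x_D$. They cut
the union of the two bands into four pieces, each of which meets
$\partial\Sigma$. So every domain vanishes on the bands. It follows that a
periodic domain of $\cH$ is the sum of a periodic domain of
$(\Sigma_0,\al,\be)$ and the image under $\tau$ of another one. Their
supports are disjoint, so $\cH$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
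For a real generator $\x$ of $\cH$, let
$$A(\x)=\{D\in\cS:x_D\notin\x\}.$$
This set is invariant. The set $\x_0=\x\cap\Sigma_0$ has one point on each
curve of $\al$, one on each curve of $\be$, and one on $\beta_D$ exactly
when $D\in A(\x)$. Thus $\x_0$ is a generator of $\cH_{A(\x)}$. Conversely,
if $A$ is invariant and $\x_0$ is a generator of $\cH_A$, then
$\x_0\cup\tau\x_0\cup\{x_D:D\notin A\}$ is a real generator. Note that
$\cH_A$ has no generators unless every component of $(M,\gamma_A)$ is
balanced.

Suppose that an invariant domain connects real generators $\x$ and $\y$. By
Lemma \ref{lem:plumb} it vanishes near every $x_D$, so $x_D\in\x$ if and
only if $x_D\in\y$. Hence $A(\x)=A(\y)$, and the complex splits according
to $A=A(\x)$.

The domain has the form $\phi+\tau\phi$ with $\phi$ supported in
$\Sigma_0$. If $D\notin A$, the part of $\partial\phi$ on $\beta_D$ is a
cycle that vanishes in $h_D$, so it is zero. Therefore $\phi$ is a domain
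of $\cH_A$ connecting $\x_0$ to $\y_0$. Every such domain of $\cH_A$ arises
in this way.

A holomorphic curve with domain $\phi+\tau\phi$ is the disjoint union of
trivial strips over the points $x_D$ with $D\notin A$, a curve $u$ over
$\Sigma_0$ with domain $\phi$, and a curve $u'$ over $\tau\Sigma_0$. It is
invariant if and only if $u'$ is the mirror image of $u$. Since $\Sigma_0$
and $\tau\Sigma_0$ are disjoint, we may choose a generic almost complex
structure over $\Sigma_0$ and extend it symmetrically. The moduli space of
invariant curves with domain $\phi+\tau\phi$ is then transversely cut out
and equal to the ordinary moduli space of $\phi$. So the summand indexed by
$A$ is the sutured Floer complex of $\cH_A$, and Lemma \ref{lem:HA}
completes the proof.
\end{proof}

\section{Tautness and $\ell^2$-homology}

In this section and the next, $Y$ is connected and irreducible. The
components of $M$ are obtained by cutting $Y$ along disks, so they are
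irreducible and $\pi_1$-injective. The surfaces $R_\pm(\gamma_A)$ can be
compressible, and we first remove that hypothesis from Theorem
\ref{thm:herrmann}.

\begin{lem}\label{lem:taut}
A component $(N,\nu)$ of $(M,\gamma_A)$ is balanced and taut if and only if
$H_*(N,R_-(\nu);\K)=0$.
\end{lem}

\begin{proof}
Write $R_\pm=R_\pm(\nu)$. Since $2\chi(N,R_-)=\chi(R_+)-\chi(R_-)$, both
conditions imply that $(N,\nu)$ is balanced, and we assume this.

Suppose that $R_+$ and $R_-$ are incompressible. If $N$ is a ball, then
they are unions of disks. So there is a single suture, and both conditions
hold. Otherwise $\partial N$ contains no sphere and $\pi_1(N)$ is infinite.
No suture is null-homotopic, as it would bound a disk in both $R_+$ and
$R_-$. Hence Theorem \ref{thm:herrmann} applies.

It remains to show that $H_*(N,R_-;\K)\ne0$ when $R_+$ or $R_-$ is
compressible. By Poincar\'e--Lefschetz duality, $(N,R_-)$ is $\K$-acyclic
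if and only if $(N,R_+)$ is. So we may suppose that $R_-$ has a compressing
disk $E$. Let $U$ be a regular neighborhood of $R_-\cup E$, and consider
the exact sequence
$$H_3(N,U;\K)\to H_2(U,R_-;\K)\to H_2(N,R_-;\K).$$
The middle group is $\K$, so it suffices to show that the first one is
zero.

Let $B$ be a component of the closure of $N\setminus U$. If $B$ meets
$R_+$, then $B\cap U\ne\partial B$, and $H_3(B,B\cap U;\K)=0$. Otherwise
$B\cap U=\partial B$ is a closed surface obtained by compressing $R_-$
along $E$. It has positive genus, because $\partial E$ is essential in
$R_-$. Hence $\pi_1(B)\ne1$. This group injects into $\pi_1(Y)$, since $B$
is a deformation retract of a component of $N$ cut along $E$. Therefore
$H_3(B,\partial B;\K)\cong H^0(B;\K)=0$. Excision now gives
$H_3(N,U;\K)=0$.
\end{proof}

\begin{prop}\label{prop:basis}
Let $A\subset\cS$. Every component of $(M,\gamma_A)$ is balanced and taut
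if and only if $H_2(M,R_0;\K)=0$ and the family $(v_D)_{D\in A}$ is a basis
of $V$.
\end{prop}

\begin{proof}
The surface $R_A=R_-(\gamma_A)$ deformation retracts onto the union of
$R_0$ and the arcs $a_D$ for $D\in A$. So the exact sequence of the triple
$(M,R_A,R_0)$ is
$$0\to H_2(M,R_0;\K)\to H_2(M,R_A;\K)\to\K^A\to V\to H_1(M,R_A;\K)\to0,$$
where the standard basis of $\K^A$ is sent to the vectors $v_D$. The pair
$(M,R_A)$ has no homology in degrees $0$ and $3$, since every component of
$M$ meets both $R_+(\gamma)$ and $R_-(\gamma)$. Now apply Lemma
\ref{lem:taut}.
\end{proof}

\section{Tutte systems}

Call $A\subset\cS$ an \emph{invariant basis} if $\tau A=A$ and
$(v_D)_{D\in A}$ is a basis of $V$.

\begin{prop}\label{prop:tutte}
There is an invariant basis if and only if there is no Tutte system.
\end{prop}

\begin{proof}
Suppose that $A$ is an invariant basis and that $C,V_0,\dots,V_r$ satisfy
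(1) and (2) of Definition \ref{defn:tutte}. Assign to each $\tau$-orbit in
$A$ an index $i$ such that its vectors lie in $V_i$, with $i=0$ for orbits
of size one. Let $N_i$ be the span of the vectors with index $i$, and set
$c_i=\dim(N_i\cap C)$ and $d_i=\dim(V_i/C)$. Then $V=\bigoplus_iN_i$, so
$\sum_ic_i\le\dim C$. Moreover, $\dim N_i\le c_i+d_i$. For $i\ge1$ we have
$$\dim N_i\le2c_i+d_i-1.$$
This is clear if $c_i\ge1$. If $c_i=0$, it holds because $\dim N_i$ is even
and $d_i$ is odd. Summing over $i$ gives $\dim V\le2\dim C+\sum_id_i-r$, so
(3) fails.

Now suppose that there is no invariant basis. Let $V'=V\oplus E$, where
$\dim E\in\{0,1\}$ is chosen so that $\dim V'$ is even. Let $P$ consist of
a basis of $E$ and the vectors $v_D$ with $\tau D=D$. Let $\mathcal{L}$ be
the family of subspaces
$$\langle v_D,v_{\tau D}\rangle\quad(\tau D\ne D),\qquad
\langle p,q\rangle\quad(p,q\in P),$$
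where $p=q$ is allowed. If $V'$ were a direct sum of planes in
$\mathcal{L}$, then their spanning vectors would form a basis of $V'$.
Deleting the basis of $E$ from it would leave an invariant basis. Hence
$\mathcal{L}$ has at most $\frac12\dim V'-1$ independent planes.

By Theorem \ref{thm:lovasz}, there are subspaces $C'\subset W_j\subset V'$
such that every member of $\mathcal{L}$ lies in some $W_j$, and
\begin{equation}\label{eq:lovasz}
2\dim C'+\sum_j2\left\lfloor\tfrac12\dim(W_j/C')\right\rfloor\le\dim V'-2.
\end{equation}
For positive integers $a$ and $b$ we have
$\lfloor(a+b-1)/2\rfloor\le\lfloor a/2\rfloor+\lfloor b/2\rfloor$. So if
$W_i\cap W_j\ne C'$ for some $i\ne j$, we can replace these two spaces by
their sum and keep \eqref{eq:lovasz}. We may therefore assume that
$W_i\cap W_j=C'$ whenever $i\ne j$.

Each $p\in P\setminus C'$ now lies in exactly one $W_j$. For any two such
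vectors it is the same one, because their span belongs to $\mathcal{L}$.
Thus $P$ is contained in a single space, which we call $W_0$. If
$P\subset C'$, we simply add $W_0=C'$ to the family.

Let $C$ and $U_j$ be the images of $C'$ and $W_j$ under the projection
$V'\to V$. Then $\dim(U_j/C)\le\dim(W_j/C')$ for every $j$. Since
$E\subset W_0$, we also have
\begin{align*}
2\dim C+\dim(U_0/C)&=\dim C+\dim U_0\le\dim C'+\dim W_0-\dim E\\
&\le2\dim C'+2\left\lfloor\tfrac12\dim(W_0/C')\right\rfloor+1-\dim E.
\end{align*}
Combining this with \eqref{eq:lovasz} yields
$$2\dim C+\dim(U_0/C)+
\sum_{j\ne0}2\left\lfloor\tfrac12\dim(U_j/C)\right\rfloor\le\dim V-1.$$
Let $V_1,\dots,V_r$ be the spaces $U_j$ with $j\ne0$ and $\dim(U_j/C)$ odd.
Let $V_0$ be the sum of all the others, including $U_0$. Then
$C,V_0,\dots,V_r$ is a Tutte system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sutured Floer homology of a disjoint union is the tensor product of
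those of its components. So (1) and (2) are equivalent by Theorems
\ref{thm:sum} and \ref{thm:juhasz}. By Proposition \ref{prop:basis},
condition (2) holds if and only if $H_2(M,R_0;\K)\ne0$ or there is no
invariant basis. This is equivalent to (3) by Proposition \ref{prop:tutte}.
\end{proof}

\section{Applications}

We begin with Theorem \ref{thm:balls}. Its first half combines the
description of the Euler characteristic of $SFH$ as a determinant
\cite{FJR} with the cancellation of non-invariant generators modulo two.
This cancellation is an elementary counterpart of Hendricks's localization
theorem \cite{Hen}.

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Take an admissible real diagram with $d$ curves of each kind. For
$\x\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta$, let $c_\x$ be the sum of the
$d$ gradient trajectories through the points of $\x$. The diagram gives a
handle decomposition of $(Y,R_-(\gamma))$ with $d$ one-handles and $d$
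two-handles. So $H_*(Y,R_-(\gamma);\LL)$ is computed by a $d\times d$
matrix, and the terms in the expansion of its determinant correspond to the
points of $\mathbb{T}_\alpha\cap\mathbb{T}_\beta$. If there are no such
points, then the determinant and $RSFH$ both vanish, and there is nothing
to prove.

Otherwise fix a point $\mathbf{z}$, and let $h(\x)\in H$ be the class of
$c_\x-c_{\mathbf{z}}$. Up to a unit, the determinant is
$$\Delta=\sum_\x[h(\x)]\in\F[H].$$
We have $\tau c_\x=-c_{\tau\x}$, and $\tau_*=-1$ on $H$. Hence
$h(\tau\x)-h(\tau\mathbf{z})=h(\x)$. Taking $\x=\tau\mathbf{z}$ gives
$2h(\tau\mathbf{z})=0$. As $H$ is torsion free, $h(\tau\x)=h(\x)$ for every
$\x$. So the non-real generators cancel in pairs in $\Delta$.

Generators connected by a domain have the same value of $h$. Thus $RSFH$
splits as a sum of groups $RSFH_g$ indexed by $g\in H$, and the coefficient
of $[g]$ in $\Delta$ is $\dim RSFH_g$ modulo two. We conclude that
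$H_*(Y,R_-(\gamma);\LL)=0$ if and only if some $RSFH_g$ has odd dimension.
This proves the first statement.

Now let $M$ be a union of balls, and use the diagram of Lemma
\ref{lem:plumb}. If $\x$ and $\y$ are real generators, then
$e=[c_\x-c_\y]\in H_1(Y;\Z)$ satisfies $\tau_*e=-e$. Suppose that
$h(\x)=h(\y)$. Then a non-zero multiple of $e$ lies in the image of
$1+\tau_*$, so it is also fixed by $\tau_*$. Hence $e$ is torsion, and it
has zero intersection number with every square. The trajectory through
$x_D$ crosses $D$ once, and no other trajectory in $c_\x$ or $c_\y$ meets
$D$. It follows that $A(\x)=A(\y)$.

Each $RSFH_g$ is therefore a summand of a single group $SFH(M,\gamma_A)$.
That group is $\F$ if every ball has exactly one suture, and it is zero
otherwise by Theorem \ref{thm:juhasz}. So a non-zero $RSFH_g$ has dimension
one, and the converse follows.
\end{proof}

\begin{cor}
Given a square splitting in which $M$ is a union of balls, described by the
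pattern of sutures and squares on $\partial M$ and the action of $\tau$ on
$\cS$, one can decide in polynomial time whether $RSFH=0$.
\end{cor}

\begin{proof}
A sutured ball $(B,\nu)$ is taut if and only if $H_*(B,R_-(\nu);\F)=0$. So
Proposition \ref{prop:basis} holds with $\F$ in place of $\K$. In the
notation of the proof of Proposition \ref{prop:tutte}, an invariant basis
exists if and only if $V'$ is a direct sum of planes in $\mathcal{L}$. One
implication was shown there. For the other, add the basis of $E$ to an
invariant basis, and pair off the vectors that come from $P$. The resulting
linear matroid parity problem can be solved in polynomial time \cite{L2}.
\end{proof}

Next we construct examples. Let $\Gamma$ be a disjoint union of connected
graphs, each embedded in the boundary of its own oriented ball, and let $M$
be the union of the balls. Let $\sigma$ be an involution of the set of
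edges. Thicken the vertices to disks and each edge $e$ to a band $D_e$.
Label the vertex disks by $R_-$ and the complementary faces by $R_+$.

Let $M'$ be a copy of $M$ with the labels exchanged. Glue $D_e\subset M$ to
$D_{\sigma e}\subset M'$ by an orientation-reversing map
$\varphi_e\colon D_e\to D_{\sigma e}$ that matches the labels of the
adjacent regions. We choose these maps so that
$\varphi_{\sigma e}=\varphi_e^{-1}$. If $\sigma e=e$, then $\varphi_e$ is a
reflection in a diagonal. Exchanging $M$ and $M'$ makes the result a
balanced real sutured manifold $Y(\Gamma,\sigma)$ with a square splitting.
Its components are handlebodies. By a \emph{spanning forest} we mean a
choice of a spanning tree in each component of $\Gamma$.

\begin{prop}\label{prop:trees}
The dimension of $RSFH(Y(\Gamma,\sigma))$ is the number of
$\sigma$-invariant spanning forests of $\Gamma$. If there is a spanning
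forest $A$ such that $\sigma A$ is also a spanning forest, then
$Y(\Gamma,\sigma)$ is taut.
\end{prop}

\begin{proof}
The surface $R_-(\gamma_A)$ is a regular neighborhood of the subgraph
consisting of all vertices and the edges in $A$. It meets every ball in a
disk if and only if $A$ is a spanning forest. So the first claim follows
from Theorems \ref{thm:sum} and \ref{thm:juhasz}.

For the second claim, co-orient $D_e$ into $M$ if $e\in A$, and out of $M$
otherwise, and decompose along all the squares. Then $R_-$ of $M$ is a
neighborhood of $A$, and $R_+$ of $M'$ is a neighborhood of $\sigma A$. The
result is a product, so $Y(\Gamma,\sigma)$ is taut by
\cite[Lemma 3.5]{Ga}.
\end{proof}

\begin{ex}
Let $\Gamma$ consist of two vertices $p$ and $q$ joined by three paths of
length two, and let $\sigma$ exchange the two edges of each path. Then
$Y(\Gamma,\sigma)$ is a genus five handlebody with a free involution. A
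spanning tree consists of one whole path and one edge from each of the
others. Its image under $\sigma$ is a different spanning tree. Hence
$Y(\Gamma,\sigma)$ is taut, but $RSFH=0$.

Here $\dim V=4$, so the parity of $\dim V$ does not explain the vanishing.
The three planes $V_1,V_2,V_3$ spanned by the paths all contain the line
$C$ spanned by an arc from $p$ to $q$. With $V_0=C$, they form a Tutte
system.
\end{ex}

\begin{ex}\label{ex:graph}
Let $G$ be a finite simple graph without isolated vertices. For each vertex
$v$ of $G$, take a plane graph with two vertices and $\deg(v)$ parallel
edges, indexed by the half-edges of $G$ at $v$. Let $\Gamma$ be their
disjoint union, and let $\sigma$ exchange the two halves of each edge of
$G$. A spanning forest selects one half-edge at every vertex of $G$.
Therefore $\dim RSFH(Y(\Gamma,\sigma))$ is the number of perfect matchings
of $G$.

If $G$ is regular, then its bipartite double cover has a perfect matching
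by Hall's theorem. This is a spanning forest $A$ for which $\sigma A$ is
also a spanning forest. So every regular graph without a perfect matching
gives a taut real sutured manifold with $RSFH=0$.

Suppose that $G$ is connected. Then $V$ has a basis indexed by the vertices
of $G$. Let $X$ be a set of vertices such that $G-X$ has $r>|X|$ odd
components. We obtain a Tutte system by letting $C$ be spanned by $X$,
letting $V_i$ be spanned by $X$ and the $i$-th odd component, and letting
$V_0$ be spanned by $X$ and all the even components.
\end{ex}

Odd components also have a geometric counterpart. Call a balanced real
sutured manifold \emph{odd} if its involution is free and it has a real
diagram with an odd number of $\alpha$-curves. Then all its real diagrams
have this property, since in the absence of fixed points every real
Heegaard move of \cite{BGX} preserves this parity.

\begin{prop}\label{prop:surface}
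Let $(Y,\gamma,\tau)$ be a balanced real sutured manifold with
$H_2(Y;\Z)=0$. Let $T$ be a properly embedded surface without closed
components, whose boundary is a parallel copy of the sutures. Suppose that
$T$ and $\tau T$ are disjoint and cut $Y$ into three parts: $U$ between
$R_-(\gamma)$ and $T$, then $Z$ between $T$ and $\tau T$, and $\tau U$.
Suppose that an invariant family of product annuli cuts $Z$ into pieces,
$r$ of which are invariant and odd. If
$$\chi(R_-(\gamma))-\chi(T)<2r,$$
then $RSFH(Y,\gamma,\tau)=0$.
\end{prop}

\begin{proof}
Choose a Morse function $f$ with $f\circ\tau=-f$ for which $T$ and $\tau T$
are regular level sets. Working in one piece at a time, we arrange that $f$
has only critical points of index one and two. Choose a generic
gradient-like vector field that is reversed by $\tau$ and is tangent to
$\gamma$ and to the product annuli. After rearranging the critical values
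equivariantly, we get a real diagram whose intersection points correspond
to the trajectories from index one to index two critical points. It is
admissible because $H_2(Y;\Z)=0$, see \cite[Corollary 3.12]{J1}.

Suppose that there is a real generator. It is an invariant set of
trajectories that matches the critical points of index one with those of
index two. In $U$, the number of critical points of index one minus the
number of index two is
$$k=\tfrac12\big(\chi(R_-(\gamma))-\chi(T)\big).$$
No trajectory enters $U$ through $T$, so exactly $k$ trajectories of the
generator leave $U$.

An odd piece contains an odd number of critical points of index two. The
trajectories of the generator that end at them start either in the same
piece or in $U$. Those of the first kind are permuted freely by $\tau$,
because a trajectory that is reversed by $\tau$ contains a fixed point. So
at least one starts in $U$. Hence $r\le k$, contrary to the hypothesis.
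Thus there are no real generators.
\end{proof}

Every balanced real sutured manifold can be written as $M\cup\tau M$, for
instance by cutting along a real Heegaard surface. If $M\cap\tau M$ is not
a union of squares, then domains can run from one half to the other, and
the proof of Theorem \ref{thm:sum} breaks down. What remains of the
question of \cite{BGX} is the following.

\begin{qn}
Is there an analogue of Theorem \ref{thm:main} when $M\cap\tau M$ is an
arbitrary surface?
\end{qn}

\end{document}
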